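# Current fluctuations in a single file of hard-core active Ornstein–Uhlenbeck particles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a large-deviation principle for the time-integrated current in an infinite one-dimensional gas of active Ornstein–Uhlenbeck rods with hard-core repulsion. Each rod keeps its own propulsion velocity in a collision, so the rods jam and cannot be relabelled into free particles. The result is non-perturbative in density and Péclet number. It holds jointly at several times, for annealed and quenched initial states, both at long times and on the scale of the persistence time. The large-deviation function solves a variational problem in which the collisions enter through one convex pressure. We bound this pressure, find its dense and dilute limits, and compute the quenched tails explicitly. The memory of initial positions found in the ideal gas survives the interaction, whereas the distinction between quenched and zero initial velocities does not.

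## Introduction

The number of particles that cross a point in a given time is a basic measure of transport. In passive diffusive systems its large deviations are described by macroscopic fluctuation theory (MFT) [1], and they depend on the initial state at all times [2]. The theory has been proved for several interacting diffusions [3,4]. It is explicitly solvable for Brownian hard rods [5], which become free particles when their labels are exchanged at collisions.

Self-propelled particles cannot be relabelled in this way. Two colliding particles keep pushing until their velocities change, and the resulting steady state is unknown. This jamming has been an obstacle to closing even the deterministic hydrodynamics of active single files [6,7].

Exact current statistics are known for independent run-and-tumble particles [8]. Jangid, Kumbhakar, Klamser and Sadhu [9] obtained them for independent active Ornstein–Uhlenbeck particles (AOUPs), and asked which of their findings persist with interactions. Ideal active gases have since been treated by fluctuating hydrodynamics [7,10]. Interactions have been included to first order in a smooth potential that lets particles cross [7], and in lattice gases whose particles swap places and whose activity is scaled down with system size [11]. For hard active particles, the pressure and the tracer variance have been studied by simulation and approximate theory [12].

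In this *Letter*, we answer the question of [9] for hard-core AOUPs. We prove a large-deviation principle for the current directly from the microscopic dynamics, with no closure and no assumption about the steady state. To our knowledge, this is the first such result for active particles that cannot overtake.

## Model

Rods of length $d>0$ have centres $z_n$, $n\in\mathbb Z$. The reduced positions $x_n=z_n-(n-\frac12)d$ evolve as

$$
\mathrm dx_n=v_n\,\mathrm dt+\sqrt{2D}\,\mathrm dW_n+\mathrm d\Lambda_{n-1}-\mathrm d\Lambda_n,\qquad 
\tau\,\mathrm dv_n=-v_n\,\mathrm dt+\sqrt{2D_1}\,\mathrm dB_n. \tag{1}
$$

Here $W_n,B_n$ are independent Brownian motions, $D>0$ and $D_1=D\,\mathrm{Pe}^2$. We write $D_e=D+D_1$, and $\ell_p=\sqrt{D_1\tau}$ for the persistence length.

The *impulse* $\Lambda_n(t)$ is the time-integrated contact force between rods $n$ and $n+1$. It starts at zero, keeps the gap $r_n=x_{n+1}-x_n$ non-negative, and increases only when $r_n=0$. Dropping the impulses gives the model of [9]. For finitely many rods, (1) has a unique solution [13]. The infinite gas is the limit of the systems $-M<n\le M$, which we show to exist.

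The initial state is a domain wall with densities $0<\rho_a,\rho_b<1/d$ and mean gaps $\ell_{a,b}=\rho_{a,b}^{-1}-d$. The $x_n(0)$ form a Poisson process of intensity $1/\ell_a$ on the left and $1/\ell_b$ on the right, with $x_0\le0<x_1$. The velocities are $v_n(0)=\sqrt{D_1/\tau}\,u_n$, with independent standard Gaussian $u_n$.

## Setup

The net number of rods that have crossed the origin is $Q_t=-\max\{n:z_n(t)\le0\}$.

Positions and velocities may each be annealed or quenched. Annealed variables are averaged over. Quenched variables are held fixed at any configuration satisfying

$$
\frac{x_n(0)}{n}\to\ell_{a,b}\qquad\text{or, respectively,}\qquad \frac{(\Sigma u)_n}{n}\to0,\qquad n\to\mp\infty. \tag{2}
$$

Here $\Sigma g$ is the discrete primitive, $(\Sigma g)_0=0$ and $(\Sigma g)_n-(\Sigma g)_{n-1}=g_n$. Condition (2) covers almost every sample, as well as equally spaced rods and zero velocities.

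We put $t=N^2$ and let $N\to\infty$, with $D$, $\mathrm{Pe}$, $d$ and the densities fixed, in two regimes.

- **Regime I** (long times): $\tau$ is fixed.
- **Regime II** (persistence scale): $\tau=\theta t$ with $\theta>0$ fixed. Varying $\theta$ sweeps through the thermal, ballistic and diffusive windows of [9].

Macroscopic labels are $y=n/N$, and macroscopic times $s\in[0,1]$ are in units of $N^2$.

## Main results

### The pressure

Start the rods at $x_n=\ell n$ with zero velocities, and call the resulting impulses $\Lambda^\ell_n$.

**Theorem 1.** *The limit $p(\ell)=\lim_{t\to\infty}\langle\Lambda_0^\ell(t)\rangle/t$ exists. It is convex and strictly decreasing, and*

$$
D\le \ell\,p(\ell)\le D+D_1\min\Big\{1,\tfrac32\sqrt{\ell/\ell_p}\Big\},\qquad \lim_{\ell\to\infty}\ell\,p(\ell)=D_e. \tag{3}
$$

This pressure governs regime I. In regime II, $p$ denotes the passive pressure $D/\ell$.

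### The large-deviation function

We describe a macroscopic configuration by a convex function $U(y)$, whose slope is the rescaled position of the rod with label $y$. The domain wall is $U_*=\ell_ay^2/2$ for $y<0$ and $U_*=\ell_by^2/2$ for $y>0$. Initial profiles $U_0$ are convex, with $U_0\ge U_0(0)=0$ and $U_0-U_*=o(y^2)$ at infinity.

A force field $f\in L^2(\mathbb R\times[0,1])$ would, without collisions, produce

$$
S(y,s)=U_0(y)+\int_0^s\!\mathrm ds'\!\int_0^y\!\mathrm dy'\,f(y',s'). \tag{4}
$$

Call $L(y,s)\ge0$ *admissible* if it is non-decreasing in $s$, if $S-L$ is convex in $y$, and if

$$
\partial_sL\ge p\big(\partial_y^2(S-L)\big). \tag{5}
$$

Precisely, (5) must hold in the sense of distributions with $p$ replaced by each of its tangent lines. We shall prove that there is a least admissible $L$. It determines the profile and the current:

$$
U=S-L,\qquad q_s[U_0,f]=-\operatorname*{argmin}_y\Big[U(y,s)+\frac{d\,y^2}{2}\Big]. \tag{6}
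$$

The force costs $I[f]=\frac12\int\mathrm dy\int_0^1\mathrm ds\,f\,\mathsf C^{-1}f$, where $\mathsf C$ acts on the time variable with kernel

$$
\mathsf C(s,s')=\begin{cases}2D_e\,\delta(s-s') & \text{in regime I},\\[2pt] 2D\,\delta(s-s')+\dfrac{D_1}{\theta}\Big(e^{-|s-s'|/\theta}-\iota\,e^{-(s+s')/\theta}\Big)&\text{in regime II}.\end{cases} \tag{7}
$$

Here $\iota=0$ for annealed velocities and $\iota=1$ for quenched ones.

For quenched positions, $U_0=U_*$ and $J=0$. For annealed positions, $U_0$ costs the Poisson entropy

$$
J[U_0]=\int\mathrm dy\,\Big(\frac{U_0''}{U_*''}-1-\ln\frac{U_0''}{U_*''}\Big). \tag{8}
$$

A singular part of $U_0''$ represents empty space, and adds to (8) the Poisson intensity integrated over that space.

**Theorem 2.** *In both regimes and all four ensembles, $Q_t/\sqrt t$ obeys a large-deviation principle, $\mathbb P(Q_t\simeq q\sqrt t)\sim e^{-\sqrt t\,\Phi(q)}$. The function*

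$$
\Phi(q)=\min\big\{J[U_0]+I[f]\ :\ q_1[U_0,f]=q\big\} \tag{9}
$$

*has compact level sets, and for every real $\lambda$*

$$
\lim_{t\to\infty}\frac1{\sqrt t}\ln\langle e^{\lambda Q_t}\rangle=\max_q\,[\lambda q-\Phi(q)]. \tag{10}
$$

*The same holds jointly for the currents at times $s_1t,\dots,s_kt$, with the constraints $q_{s_i}[U_0,f]=q^{(i)}$ in (9).*

Taking the least admissible $L$ is Perron's construction [14] of a solution of (5) with equality. For $x=\partial_yU$, that equation reads

$$
\partial_sx=-\partial_y\,p(\partial_yx)+f. \tag{11}
$$

In regime I, (9) is therefore the Lagrangian form of an MFT with diffusivity $P'(\rho)$ and mobility $2D_e\rho$, where $P(\rho)=p(\rho^{-1}-d)$. This is the structure known for passive Brownian particles [15], with one important change. The noise has the active strength $D_e$ at every density, while by (3) the pressure falls to the thermal value $D/\ell$ in a dense file. Unlike in the ideal gas, activity cannot be absorbed into one effective diffusivity. In the dilute limit $P\simeq D_e\rho$, as for free AOUPs at long times.

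In regime II the local pressure is passive, as anticipated in [10]. Activity survives as a noise with memory along each label.

### Tails and initial conditions

Let $\varsigma^2=\iint\mathsf C(s,s')\,\mathrm ds\,\mathrm ds'$. Then $\varsigma^2t$ is the mean-square displacement of a free AOUP. It equals $2D_et$ in regime I. In regime II it is the $\tilde\sigma_t^2$ or $\sigma_t^2$ of [9], for annealed or quenched velocities respectively.

**Theorem 3.** *For quenched positions,*

$$
\lim_{q\to+\infty}\frac{\Phi(q)}{q^3}=\frac{\Gamma}{6\varsigma^2},\qquad \Gamma=\frac1{\rho_a^2}+\frac d{\rho_a}+d^2+\frac{d^3}{\ell_b}. \tag{12}
$$

*For annealed positions, $\limsup\Phi(q)/q^3$ is strictly smaller. Negative currents follow by exchanging $a$ and $b$.*

The tail (12) does not depend on the pressure. Together, Theorems 2 and 3 show which memory effects of the ideal gas persist.

- Annealed and quenched positions give different statistics in both regimes.
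- The velocity ensemble is irrelevant in regime I. In regime II it changes the tail (12) whenever $\mathrm{Pe}>0$.
- Quenched Maxwellian velocities and zero velocities give the same large deviations, for all densities and any number of times. In the ideal gas they differ [9].

## Derivation

The impulses are the least solution of a convex set of constraints. This yields a hydrodynamic limit that is uniform over perturbations of the noise, and Gaussian isoperimetry turns that uniformity into large deviations. The first step is standard for reflected processes [16], and our use of it is modelled on the least-action principle for sandpiles [17]. The last step follows [18].

### Least impulses

Let $R_n(t)$ be the gap that would result without collisions. Then $r_n=R_n-\Delta\Lambda_n$, where $\Delta$ is the lattice Laplacian. Call a family $\Lambda'$ of non-negative, non-decreasing functions *feasible* if $R-\Delta\Lambda'\ge0$. Define

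$$
(\mathcal T\Lambda)_n(t)=\sup_{t'\le t}\tfrac12\big[\Lambda_{n-1}(t')+\Lambda_{n+1}(t')-R_n(t')\big]^+. \tag{13}
$$

A feasible family satisfies $\Lambda'\ge\mathcal T\Lambda'$. By Skorokhod's lemma, the impulses of the finite system satisfy $\Lambda=\mathcal T\Lambda$ for $|n|<M$, with $\Lambda_{\pm M}=0$.

*Comparison.* Suppose that $\Lambda=\mathcal T\Lambda$ and $\Lambda'$ is feasible for $|n|<M$, and that $\Lambda\le\Lambda'$ at $n=\pm M$. Then $\Lambda\le\Lambda'$ in between. Indeed, $e_n=\sup_{t'\le t}(\Lambda_n-\Lambda_n')^+$ satisfies $2e_n\le e_{n-1}+e_{n+1}$ and vanishes at both ends.

On the infinite line, the iterates $\mathcal T^k0$ increase to a fixed point $\Lambda$ that lies below every feasible family. Section S2 constructs such a family, so $\Lambda$ is finite. The finite-system impulses increase with $M$ and lie below $\Lambda$. They lie above $\mathcal T^k0$ at distance more than $k$ from the ends, so they converge to $\Lambda$.

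Each $(\mathcal T^k0)_n$ is a convex, non-increasing, Lipschitz function of finitely many $R_m$. Hence $\Lambda$ *is convex and non-increasing in* $R$. This definition of $\Lambda$ also makes sense when some $R_n(0)$ are negative.

*Contraction.* If a drift $g_n$ is added to each rod, the change $\delta x$ of the positions obeys

$$
\|\delta x(t)\|_{\ell^r}\le\int_0^t\|g(t')\|_{\ell^r}\,\mathrm dt',\qquad r=1,2. \tag{14}
$$

To see this, write $\delta x=x-x'$ and let $j$ be smooth and convex. The impulses contribute $\sum_n[j'(\delta x_{n+1})-j'(\delta x_n)](\mathrm d\Lambda_n-\mathrm d\Lambda'_n)$ to $\mathrm d\sum_nj(\delta x_n)$. This is non-positive, because $\delta x_{n+1}\le\delta x_n$ when $r_n=0$ and $\delta x_{n+1}\ge\delta x_n$ when $r'_n=0$. Approximating $|\cdot|^r$ gives (14) for finite systems, and Fatou's lemma extends it to the line.

### A uniform hydrodynamic limit

Write the collision-free trajectory of rod $n$ as $X_n+\xi_n$, with the reference noise

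$$
\xi_n(t)=\sqrt{2D}\,W_n(t)+\sqrt{2D_1}\int_0^t\big(1-e^{-(t-t')/\tau}\big)\,\mathrm dB_n(t'). \tag{15}
$$

In regime II we keep only the first term in $\xi_n$ and count the second in $X_n$. In both regimes, $p$ is then the pressure generated by $\xi$.

Let $S_N,\Xi_N,L_N$ be $N^{-2}$ times $\Sigma X,\Sigma\xi,\Lambda$, evaluated at label $Ny$ and time $N^2s$ and interpolated linearly in $y$. The function $U_N=S_N+\Xi_N-L_N$ is convex, with slopes $x_n/N$. Over the lattice $\mathbb Z/N$, the sum $U_N+d\,y^2/2$ is minimal at $y=-Q_{N^2s}/N$.

Put $\|g\|_*=\sup_y|g(y)|/(1+y^2)$. We write $S_N\to S$ if, on the lattice,

$$
S_N=U_0+\int_0^s\!\!\int_0^yf_N+E_N,\qquad f_N\rightharpoonup f\ \text{weakly in }L^2,\qquad \|E_N(\cdot,0)\|_*+\int_0^1\|\partial_sE_N\|_*\,\mathrm ds\to0. \tag{16}
$$

**Proposition.** *Fix $U_0$ and $s$. There are sets $A_N$ of reference noises, with $\mathbb P(A_N)\to1$, with the following property. For any choice of noises in $A_N$ and any data $S_N\to S$, we have $U_N(\cdot,s)\to U(\cdot,s)$ locally uniformly, and hence $Q_{N^2s}/N\to q_s[U_0,f]$. Moreover, $q_s$ is sequentially continuous when $U_0$ converges in $\|\cdot\|_*$ and $f$ converges weakly.*

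The proof is in Section S2. The data $S_N$ may depend on the noise in an arbitrary way.

### Large deviations

Fix initial positions with $\|S_N(\cdot,0)-U_0\|_*\to0$. The initial velocities contribute at most $N^{-2}\ell_p\sup_n|(\Sigma u)_n|/(1+n^2/N^2)$ to the remainder in (16). This tends to zero by (2), which holds almost surely for annealed velocities.

In regime II, the rest of $v_n$ consists of independent centred Gaussians of size $O(1/N)$. By Doob's inequality on dyadic blocks of labels, its mean contribution is $O(N^{-1/2})$. We shrink $A_N$ so that these remainders tend to zero on it.

All remaining randomness is Gaussian. Every Cameron–Martin shift $h$ adds $\psi_1/N$ to $\dot W_n$, $\psi_2/N$ to $\dot B_n$ and $\psi_3$ to $u_n$. Here $\psi$ is constant in $y$ on lattice cells, and $\psi_3=0$ for quenched velocities. The shift has norm $|h|^2=N\|\psi\|_2^2$. With $\theta_N=\tau/N^2$, it produces in (16) the force

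$$
\mathcal G_N\psi=\sqrt{2D}\,\psi_1+\sqrt{2D_1}\int_0^s\frac{\mathrm ds'}{\theta_N}\,e^{-(s-s')/\theta_N}\psi_2(s')+\sqrt{\frac{D_1}{\theta_N}}\,e^{-s/\theta_N}\psi_3. \tag{17}
$$

In regime II, $\mathcal G_N=\mathcal G$ does not depend on $N$. In regime I, the adjoints of $\mathcal G_N$ converge strongly to the adjoint of $\mathcal G\psi=\sqrt{2D}\,\psi_1+\sqrt{2D_1}\,\psi_2$. In both cases, $\psi_N\rightharpoonup\psi$ implies $\mathcal G_N\psi_N\rightharpoonup\mathcal G\psi$. Also $\mathcal G\mathcal G^*=\mathsf C$, so $I[f]=\min\{\frac12\|\psi\|_2^2:\mathcal G\psi=f\}$.

Let $\Phi(q|U_0)=\min\{I[f]:q_1[U_0,f]=q\}$. Its level sets are compact, by weak compactness and the continuity of $q_1$.

*Upper bound.* Let $F$ be closed and $0<c<\inf_F\Phi(\cdot|U_0)$. For large $N$, no point within Cameron–Martin distance $\sqrt{2cN}$ of $A_N$ has $Q_t/N\in F$. Otherwise a subsequence of the shifts would converge weakly, and the Proposition would give a point of $F$ with cost at most $c$.

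Borell's inequality [18] states that, if $\mathbb P(A)\ge\frac12$, the points at distance more than $r$ from $A$ have probability at most $e^{-r^2/2}$. Hence $\mathbb P(Q_t/N\in F)\le e^{-cN}$.

*Lower bound.* Given $\psi$, let $h$ be the shift defined by its cell averages. By the Proposition, $Q_t/N\to q_1[U_0,\mathcal G\psi]$ uniformly on $A_N+h$. The Cameron–Martin formula and Chebyshev's inequality give, for large $N$,

$$
\mathbb P(A_N+h)\ge\tfrac12e^{-|h|^2/2-2|h|}=e^{-N\|\psi\|_2^2/2-o(N)}.
$$

Taking $U_0=U_*$ proves (9) for quenched positions.

*Annealed positions.* The initial positions are partial sums of exponential variables. On bounded label intervals they obey a large-deviation principle with rate (8) in the weak topology [19]. Their primitives $S_N(\cdot,0)$ therefore obey it in the locally uniform topology.

By Chernoff's bound, the probability that $|x_n(0)-\ell_{a,b}n|>\varepsilon|n|$ for some $|n|\ge KN$ is at most $\mathrm{const}\cdot e^{-c_\varepsilon KN}$. This gives exponential tightness, and hence the principle, in $\|\cdot\|_*$.

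We now use the mixture theorem [20]. Suppose that exponentially tight mixing laws obey a large-deviation principle, and that the conditional laws obey one along every convergent sequence of parameters. Then the mixture obeys one, and its rate is the sum of the two rates minimised over the parameter. Both hypotheses have been verified above, so (9) follows.

Equation (10) follows from Varadhan's lemma and the moment bound of Section S3.

## Multi-time statistics

For times $s_1,\dots,s_k$, intersect the corresponding sets $A_N$. The Proposition then holds for the vector of currents, and the arguments above apply unchanged to closed and open subsets of $\mathbb R^k$. Hölder's inequality reduces the joint moment bound to the one-time bound. This completes the proof of Theorem 2.

## Conclusion

The current of hard-core AOUPs has large deviations on the scale $\sqrt t$ at every density and activity. They are fixed by the free-particle noise, the rod length and one convex pressure. The hard core preserves the memory of initial positions and erases the difference between quenched and zero velocities. It also separates the diffusivity that sets the noise from the one that sets the pressure.

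Unlike the ideal-gas formulas of [9], the answer is variational. We have evaluated it only in the quenched tails, and in regime I we know $p$ only through Theorem 1. Our annealed ensemble is the hard-rod version of the Poisson state of [9]. Annealing over the active steady state remains open.

## Supplemental Material

### S1. The pressure

Here $X_n=\ell n$ and $\xi$ is given by (15).

**Upper bound.** Put the rods on a ring with mean gap $\ell$, and let $\zeta_n=x_n-\ell n$. Apply Itô's formula to $\frac12\sum_n\zeta_n^2$. The impulses contribute $\sum_n(r_n-\ell)\,\mathrm d\Lambda_n=-\ell\sum_n\mathrm d\Lambda_n$. Translation invariance then gives

$$
\ell\,\langle\Lambda_0(t)\rangle\le Dt+\int_0^t\langle\zeta_0v_0\rangle\,\mathrm dt'. \tag{S1}
$$

The last term is the virial form of the swim pressure [21].

Let $\bar\zeta_\pm$ be the average of $\zeta_n$ over $n=0,\pm1,\dots,\pm(m-1)$. Both averages have mean zero. Since the rods are ordered,

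$$
\zeta_0v_0\le\bar\zeta_+v_0^+-\bar\zeta_-v_0^-+\tfrac12\ell(m-1)|v_0|.
$$

Put $v=v_0(t)$ and write $v_0(t')=c(t')v+(\text{a process independent of }v)$. Here $0\le c(t')\le e^{-(t-t')/\tau}$. With all other randomness fixed, (14) with $r=1$ shows that $\bar\zeta_\pm(t)$ are $(\tau/m)$-Lipschitz functions of $v$.

Let $\tilde v$ be an independent copy of $v$. Then $|\langle\bar\zeta_\pm v^\pm\rangle|\le\frac{\tau}{2m}\langle|v-\tilde v|\,|v^\pm-\tilde v^\pm|\rangle$. These two bounds sum to $\tau\langle v^2\rangle/m\le D_1/m$. Therefore

$$
\langle\zeta_0v_0\rangle\le\frac{D_1}m+\frac{(m-1)\,\ell}{2}\sqrt{\frac{D_1}{\tau}}.
$$

Take $m=1$ or $m=\lceil\sqrt{\ell_p/\ell}\,\rceil$. This gives the upper bound in (3) for $\ell\langle\Lambda_0(t)\rangle/t$ on large rings.

The ring impulses dominate $\mathcal T^k0$. The law of $(\mathcal T^k0)_0$ is the same on a large ring as on the line. Letting $k\to\infty$ transfers the bound to the line.

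**A restart inequality.** Let $X$ be deterministic, and write $\nabla g_n=g_{n+1}-g_n$. The increments $\Lambda(t_1+t')-\Lambda(t_1)$ are feasible for the free gaps $r(t_1)+R(t_1+t')-R(t_1)$.

The increment of $\xi$ after $t_1$ is an independent copy of $\xi$, plus a centred term determined by the past. Jensen's inequality in the past variables gives

$$
\langle\Lambda_n(t_1+t_2)-\Lambda_n(t_1)\rangle\ge F_{k,t_2}\big[(\bar R_{n+j})_{|j|<k}\big], \tag{S2}
$$

where

$$
\bar R(t')=\langle r(t_1)\rangle+\nabla X(t_1+t')-\nabla X(t_1).
$$

Here $F_{k,t}[\bar R]$ is the mean of $(\mathcal T^k0)_0(t)$ for the free gaps $\bar R+\nabla\xi$. It is convex and Lipschitz in the uniform norm. Inequality (S2) also holds in a finite system, at distance more than $k$ from the ends.

**Existence.** For $X_n=\ell n$ we have $\bar R=\ell$. Letting $k\to\infty$ in (S2) shows that $\langle\Lambda_0^\ell(t)\rangle$ is superadditive. Hence the limit $p$ exists, and

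$$
p(\ell)=\sup_t\frac{\langle\Lambda^\ell_0(t)\rangle}t=\sup_{k,t}\frac{F_{k,t}[\ell]}t. \tag{S3}
$$

In particular, $p$ is convex and non-increasing.

**Lower bound.** For $D_1=0$, the rods $-M<n\le M$ have the law of the sorted free positions $\hat x_n=\ell n+\xi_n$ [22]. Summing (1) over $n\le0$ gives

$$
\langle\Lambda_0\rangle=\Big\langle\sum_{n\le0}\hat x_n-\text{sum of the }M\text{ smallest }\hat x_n\Big\rangle=\Big\langle\min_c\Big[\sum_{n\le0}(\hat x_n-c)^++\sum_{n>0}(c-\hat x_n)^+\Big]\Big\rangle.
$$

Take $M=K\sqrt t$. By the law of large numbers, the square bracket divided by $t$ converges to an even, convex, coercive function of $c/\sqrt t$. Its minimum is $2\int_0^K\langle(\sqrt{2D}\,W(1)-\ell y)^+\rangle\,\mathrm dy$, which tends to $D/\ell$ as $K\to\infty$. With Fatou's lemma and the upper bound, this gives $p=D/\ell$ for passive rods.

For $D_1>0$, Jensen's inequality in the active noise gives $p\ge D/\ell$. A positive, convex, non-increasing function that tends to zero is strictly decreasing.

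**Dilute limit.** By Brownian scaling, $\ell p$ depends on $\ell$ and $\tau$ only through $\ell^2/\tau$. As $\tau\to0$, $\xi$ converges locally uniformly to a Brownian motion of diffusivity $D_e$. Equation (S3) and Fatou's lemma give $\liminf\ell p\ge D_e$. This proves Theorem 1. ∎

### S2. The hydrodynamic limit

We write $\nabla_N^\pm$ and $\Delta_N$ for difference quotients of step $1/N$, and omit integer parts. The gaps are $\Delta_N(S_N-L_N)+\nabla\xi$. Let $L_N^\ell$ be the rescaling of $\Lambda^\ell$, so that

$$
\nabla\xi-\Delta_NL_N^\ell\ge-\ell. \tag{S4}
$$

Fix a rational $\ell_0>0$ with $4\ell_0\le\min(\ell_a,\ell_b)$.

**Step 1: a barrier.** Let $S_N\to S$ and $0<c\le\ell_0/2$. We have

$$
|\partial_sS_N|\le\sqrt{|y|}\,\|f_N(\cdot,s)\|_2+(1+y^2)\|\partial_sE_N\|_*.
$$

For large $N$ there is therefore a function $H_N=\alpha_N(s)y^2+\gamma_N(s)$, with $0\le\alpha_N\le c$ and $0\le\gamma_N\le C_c$, such that

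$$
H_N(\cdot,0)\ge|S_N(\cdot,0)-U_*|,\qquad \partial_sH_N\ge|\partial_sS_N|.
$$

The constant $C_c$ depends only on $c$, $U_0$ and $\sup_N\|f_N\|_2$.

The function $S_N-U_*+H_N$ is non-negative and non-decreasing in $s$. By (S4), adding $L_N^{\ell_0}$ makes it feasible. Hence

$$
L_N\le L_N^{\ell_0}+2cy^2+2C_c. \tag{S5}
$$

At fixed $N$, the same construction shows that $\Lambda$ is almost surely finite in all our ensembles, because $\partial_sS_N$ grows at most linearly in $y$.

The macroscopic analogue of the barrier is

$$
\bar L=S-U_*+H+p(\ell_0)s+\ell_0y^2.
$$

It is admissible, with $\bar L\ge\ell_0y^2$ and $\partial_y^2(S-\bar L)\ge\ell_0$.

**Step 2: a lower bound for fixed data.** Let $S_N=S$ be deterministic. We show that every sequence $N\to\infty$ has a subsequence along which $L_N\ge L^\infty-o(1)$ in probability at each point, for some admissible $L^\infty$.

Let $L_N^K\le L_N$ belong to the finite system with $M=KN$. If a drift $g$ is added, then $\Lambda+\int\Sigma g+\int\|g\|_{\ell^1}$ is feasible for the new data. So $\Lambda$ changes by at most

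$$
2\int\|g\|_{\ell^1}\le2\sqrt{2Mt}\,\|g\|_2.
$$

A shift $h$ of the reference noise has $\|g\|_2\le\sqrt{2D_e}\,|h|$. The Gaussian Poincaré inequality then gives $\operatorname{Var}L_N^K\le16D_eK/N$. It thus suffices to study the mean.

The mean $\langle L^K_N\rangle$ is non-decreasing in $s$, and $S-\langle L_N^K\rangle$ is convex on the lattice. By (S3) and (S5), it is locally bounded uniformly in $K$ and $N$. Along a subsequence it therefore converges for all integers $K$, all $|y|<K$ and all rational $s$. Let $L^K$ be the left-continuous version of the limit, with $L^K(\cdot,0)=0$.

Let $\varrho$ be a smooth probability density with compact support in $(-K,K)\times(0,1)$. Average (S2) over $(n/N,t_1/N^2)$ with weight $\varrho$, keeping $k$ and $t_2$ fixed. By Jensen's inequality, the average can be moved inside $F_{k,t_2}$.

Now transfer all differences onto $\varrho$. The left side tends to $t_2\iint\varrho\,\partial_sL^K$. For each $j$, the averaged $\bar R_{n+j}(t')$ tends, uniformly in $t'\le t_2$, to the constant $\iint\varrho\,\partial_y^2(S-L^K)$. Taking the supremum over $k$ and $t_2$ and using (S3), we obtain

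$$
\iint\varrho\,\partial_sL^K\ge p\Big(\iint\varrho\,\partial_y^2(S-L^K)\Big).
$$

This implies (5) for $|y|<K$. The increasing limit $L^\infty=\lim_KL^K$ is admissible and has the stated property.

**Step 3: the uniform gas.** Apply Step 2 to $S=\ell y^2/2$. Let $-\beta$ be the slope of a tangent to $p$ at $\ell$. Then (5) gives

$$
(\partial_s-\beta\partial_y^2)L^\infty\ge p(\ell).
$$

Since $L^\infty\ge0$, mollification and the maximum principle give $L^\infty\ge p(\ell)s-\varepsilon(y^2+2\beta s)$ for every $\varepsilon>0$. On the other hand, $\langle L_N^\ell\rangle\le p(\ell)s$ by (S3). Hence

$$
V_N^\ell:=L_N^\ell-p(\ell)s\to0
$$

in probability at each point.

By Doob's inequality, $\Xi_N=O(N^{-1/2})$ on compact sets. The function $\ell y^2/2+\Xi_N-L_N^\ell$ is convex on the lattice, and $L_N^\ell$ is monotone in $s$. The convergence is therefore locally uniform, and the slopes converge too. For every $K$,

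$$
\sup_{|y|\le K,\ s\le1}\Big(|V_N^\ell|+|\nabla_N^\pm(V_N^\ell-\Xi_N)|+|\Xi_N|\Big)\to0\quad\text{in probability}. \tag{S6}
$$

**Step 4: an upper bound for all data.** Take any sequence of noises along which the suprema in (S6) tend to zero for all rational $\ell$ and all $K$. We claim that

$$
\limsup_NL_N(y,s)\le L(y,s)\qquad\text{whenever }S_N\to S\text{ and }L\text{ is admissible for }S. \tag{S7}
$$

The proof is deterministic. It adapts the perturbed test function method [23].

*Smoothing.* Extend $L$ by zero to $s<0$, and freeze $S$ and $\bar L$ there. For $0<\varepsilon<1$, set

$$
L^\varepsilon=(1-\varepsilon)L+\varepsilon\bar L+p(\varepsilon\ell_0)\min(s,0).
$$

This function satisfies (5) for all $s<1$, and $\partial_y^2(S-L^\varepsilon)\ge\varepsilon\ell_0$.

Mollify $L^\varepsilon$ and $S$ symmetrically in $y$ over a width $\delta$, and over the past in $s$ over a width $\eta\le\varepsilon/p(\varepsilon\ell_0)$. Call the results $\varphi$ and $\tilde S$. Since (5) is a family of linear inequalities, it survives mollification. Thus

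$$
w:=\partial_y^2(\tilde S-\varphi)\ge\varepsilon\ell_0,\qquad \partial_s\varphi\ge p(w),\qquad \varphi+\varepsilon\ge\varepsilon\ell_0y^2. \tag{S8}
$$

Choose a rational $\nu>0$ with $8\nu\le\varepsilon\ell_0$ and $p(\ell-4\nu)\le p(\ell)+\varepsilon$ for all $\ell\ge\varepsilon\ell_0$. With $c=\varepsilon\ell_0/4$, choose $K$ beyond the point of interest and so large that

$$
\tfrac12\varepsilon\ell_0K^2>p(\ell_0)+2C_c+1.
$$

Neither choice depends on $\delta$ or $\eta$. From now on, $|y|\le K$.

*The rough part of the data.* Let $\hat S_N$ be $U_0+\int_0^s\int_0^yf_N$, mollified in $y$ only. Put

$$
e_N(s)=\max_y|S_N-\hat S_N|(y,0)+\int_0^s\max_y|\partial_s(S_N-\hat S_N)|\,\mathrm ds',\qquad Y_N=S_N-\hat S_N+e_N.
$$

Then $Y_N$ is non-decreasing in $s$, and $0\le Y_N\le2e_N(1)$. Mollification changes $\int_0^yf_N$ by at most $\sqrt\delta\,\|f_N(\cdot,s)\|_2$. Hence $\limsup_Ne_N(1)\to0$ as $\delta\to0$.

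By weak convergence and equicontinuity, $\partial_y^2\hat S_N$ converges locally uniformly as $N\to\infty$. The function $\partial_y^2\tilde S$ has the same limit as $\eta\to0$. For small $\eta$ and large $N$, therefore,

$$
\Delta_N(\hat S_N-\varphi)\ge w-\nu. \tag{S9}
$$

*The trial impulses.* Take a finite smooth partition of unity $\chi_k(y,s)$ such that $w-4\nu\le k\nu\le w-2\nu$ on the support of $\chi_k$. Set

$$
\Psi_N=\varphi+\varepsilon+2\varepsilon s+Y_N+\sum_k\chi_kV_N^{k\nu}.
$$

We check the hypotheses of the comparison principle for large $N$.

(i) $\Psi_N$ is non-negative at $s=0$ by (S8). It is non-decreasing, because $Y_N$ and each $L_N^{k\nu}$ are, and because

$$
\partial_s\varphi+2\varepsilon-\sum_k\chi_k\,p(k\nu)+\sum_kV_N^{k\nu}\partial_s\chi_k\ge\varepsilon-o(1).
$$

(ii) Its gaps are non-negative. We use the identity

$$
\Delta_N(\chi V)=\chi\Delta_NV+V\Delta_N\chi+\sum_\pm\nabla_N^\pm\chi\,\nabla_N^\pm V.
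$$

Since $\sum_k\nabla_N^\pm\chi_k=0$, we may subtract $\Xi_N$ from each $V_N^{k\nu}$ in the last term. By (S6), only the first term survives as $N\to\infty$. Then (S4) and (S9) give

$$
\Delta_N(S_N-\Psi_N)+\nabla\xi\ge w-\nu-\sum_k\chi_k\,k\nu-o(1)\ge\nu-o(1).
$$

(iii) $\Psi_N\ge L_N$ at $y=\pm K$, by (S5), (S6), (S8) and the choice of $K$.

Comparison gives $L_N\le\Psi_N$. Hence

$$
\limsup_NL_N\le\varphi+3\varepsilon+2\limsup_Ne_N(1).
$$

Because we averaged over the past, $\varphi(\cdot,s)$ lies below the spatial mollification of the continuous function $L^\varepsilon(\cdot,s)$. Letting $\delta\to0$ and then $\varepsilon\to0$ proves (S7).

**Step 5: a lower bound for all data.** By Steps 2 to 4, $L^\infty$ is admissible and lies below every admissible function. A least admissible function therefore exists, and we denote it by $L[f]$. For fixed data $S[f]$ given by (4), $L_N\to L[f]$ in probability.

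At each point, $f\mapsto L[f]$ is convex, because convex combinations preserve admissibility. It is bounded on bounded sets, by the barrier $\bar L$. It is thus continuous in the $L^2$ norm.

Fix a countable dense set $\mathcal D\subset L^2$. Consider the convergences (S6) for rational $\ell$ and integer $K$, together with $L_N\big[S[g]\big](y,s)\to L[g](y,s)$ for $g\in\mathcal D$ and rational $y$. These form a countable list of convergences in probability. A diagonal choice gives sets $A_N$, with $\mathbb P(A_N)\to1$, on which they all hold deterministically.

Take noises in $A_N$, data $S_N\to S[f]$ and $g\in\mathcal D$. Convexity of the impulses gives

$$
L_N[S_N]\ge2L_N\big[S[g]\big]-L_N\big[2S[g]-S_N\big].
$$

The data in the last term converge to $S[2g-f]$, so (S7) applies to them. Thus

$$
\liminf_NL_N[S_N]\ge2L[g]-L[2g-f].
$$

Let $g\to f$ and combine with (S7). This gives $L_N[S_N]\to L[f]$ at rational $y$. The convex functions $U_N(\cdot,s)$ then converge locally uniformly. The minimisers in (6) converge too, since $U+d\,y^2/2$ is uniformly convex.

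Finally, let $U_0^j\to U_0$ and $f_j\rightharpoonup f$. Choose $N_j\to\infty$ so that, with probability at least $1-1/j$, the rescaled current for the data $(U_0^j,f_j)$ is within $1/j$ of $q_s[U_0^j,f_j]$. These data converge in the sense of (16). Hence $q_s[U_0^j,f_j]\to q_s[U_0,f]$, which completes the proof of the Proposition. ∎

### S3. Moments and tails

**A bound at finite time.** Condition on the initial positions, and let $Q^*$ be a median of $Q_t$. Let $\sigma^2\le2D_et$ be the variance of a free displacement.

The map from a shift $h$ to its drift $g$ has a non-negative kernel. The Minkowski and Cauchy–Schwarz inequalities therefore give $\int_0^t\|g\|_{\ell^2}\le\sigma|h|$.

If two configurations have currents differing by at least $j$, then $j$ consecutive rods lie on opposite sides of the origin in the two. Each of these rods is displaced by at least $(j-1)d$. By (14) and Borell's inequality,

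$$
\mathbb P(|Q_t-Q^*|\ge j)\le2\exp\Big[-\frac{j(j-1)^2d^2}{2\sigma^2}\Big]. \tag{S10}
$$

**The moment bound.** By (S10), the conditional mean of $e^{\lambda Q_t}$ is at most $e^{|\lambda Q^*|+O(N)}$. It remains to control $Q^*$.

Take $0<8\varepsilon\le\min(\ell_a,\ell_b)$. Let $K\ge1$ be the least integer such that $|x_n(0)|\ge4\varepsilon|n|$ for all $|n|\ge KN$. For quenched positions, $K=1$ when $N$ is large. For annealed positions, $\mathbb P(K>k)\le\mathrm{const}\cdot e^{-ckN}$, with $c$ independent of $\varepsilon$.

We have $S_N(y,0)\ge\varepsilon y^2-4\varepsilon K^2$. Repeat Step 1 with this parabola in place of $U_*$ and with $\varepsilon$ in place of $\ell_0$. Now $H_N$ need only absorb the velocity remainder, so $H_N\le\varepsilon(1+y^2)/2$ with probability tending to one. This gives

$$
U_N\ge\Xi_N-L_N^\varepsilon-4\varepsilon K^2-\varepsilon,\qquad U_N(0,s)\le0.
$$

Since $\langle L_N^\varepsilon\rangle\le p(\varepsilon)$ and $\langle\Xi_N^2\rangle\le2D_e|y|/N$, Markov's inequality confines the minimiser of $U_N+d\,y^2/2$. The result is

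$$
|Q^*|\le N\big(4K\sqrt{\varepsilon/d}+C_\varepsilon\big).
$$

Choosing $\varepsilon$ with $4|\lambda|\sqrt{\varepsilon/d}<c$ gives $\langle e^{\lambda Q_t}\rangle\le e^{O(N)}$ for every $\lambda$, as Varadhan's lemma requires.

**Proof of Theorem 3.** Let $z_*(y)=U_*'(y)+d\,y$, and define

$$
g_q(y)=\big[d\,(y+q)-z_*(y)\big]^+\,\mathbf 1_{y>-q}.
$$

This function is linear from $q/\rho_a$ to $qd$ on $(-q,0)$, and linear from $qd$ to $0$ on $(0,qd/\ell_b)$. Hence $\|g_q\|_2^2=\Gamma q^3/3$. Put $\ell_{\min}=\min(\ell_a,\ell_b)$.

*Lower bound.* Let $z_f=\partial_yU(\cdot,1)+d\,y$ be the final rod profile under the force $f$. By (14), the kernel bound above and Fatou's lemma,

$$
\|z_f-z_0\|_2\le\varsigma\sqrt{2I[f]}.
$$

For $f=0$, the function $p(\ell_{\min})s$ is admissible. So $U-U_*$ is bounded, and by convexity $z_0-z_*$ is bounded too.

If the current is $q$, then $z_f(y)\ge d\,(y+q)$ for $y>-q$. Therefore $\|z_f-z_0\|_2\ge\|g_q\|_2-O(\sqrt q)$, which gives $\liminf\Phi(q)/q^3\ge\Gamma/(6\varsigma^2)$.

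*Upper bound.* Take

$$
f(y,s)=(1-\varepsilon)\,g_r(y)\,\varsigma^{-2}\int_0^1\mathsf C(s,s')\,\mathrm ds'.
$$

Then $I[f]\le\|g_r\|_2^2/(2\varsigma^2)$. The time factor is non-negative and $g_r'\ge-U_*''$, so $\partial_y^2S\ge\varepsilon\ell_{\min}$. Hence $0\le L\le p(\varepsilon\ell_{\min})$, uniformly in $r$.

By uniform convexity, $-q_1$ lies within $O_\varepsilon(1)$ of the zero of $z_*+(1-\varepsilon)g_r$. Thus $q_1=r(1-O(\varepsilon))+O_\varepsilon(1)$. By the continuity of $q_1$, reducing the amplitude of $f$ reaches every current between this value and the typical one, at no greater cost. Letting $r\to\infty$ and then $\varepsilon\to0$ proves (12).

For annealed positions, first halve the initial gaps on $-r<y<0$. This costs $J=O(r)$ and reduces $\|g_r\|_2^2$ by a fixed factor. The same construction then gives a strictly smaller cubic coefficient. ∎
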